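# The non-linear evolution of jet quenching beyond double logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a dense QCD medium of generic size, the radiative corrections to the jet quenching parameter $\hat q$ have been resummed only in the double-logarithmic approximation. We add the next two towers of logarithms, with running coupling, $N_f$ quark flavours and finite $N_c$. We express $\hat q$ through a light-ray field correlator integrated up to a finite light-cone time. This quantity obeys the linear DGLAP equation even at saturation. Multiple scattering fixes the position of the zero of the correlator, which we compute in closed form to the required order. The resulting free boundary problem is solved by quadratures. The same function $\hat q$ governs all Wilson line correlators, up to a one-loop term free of large logarithms. For very large media, we also correct the published coefficient of $\ln\ln L$ in the logarithm of the saturation momentum.

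## 1 Introduction

A fast parton that crosses dense QCD matter picks up transverse momentum and radiates. To leading order, both effects depend on the medium through the jet quenching parameter $\hat q$ [1]. One can define it by the $S$-matrix of a gluon dipole of transverse size $r$ that travels a distance $L$, namely $\mathcal S=\exp(-\hat qLr^2/4)$. The typical momentum transfer is the saturation momentum, $Q_s^2=\hat qL$.

Liou, Mueller and Wu [2] found that radiation corrects $\hat q$ by terms of relative order $\bar\alpha\ln^2(L/\lambda)$, where $\bar\alpha=\alpha_sN_c/\pi$ and $\lambda$ is a microscopic time. They resummed these terms and computed the one-loop single logarithm. Iancu [3] embedded them in a non-linear evolution that extends the JIMWLK equation to a thick target. In the double-logarithmic approximation (DLA), this reduces to a linear equation with a saturation boundary, obtained also by Blaizot and Mehtar-Tani [4]. For a constant tree-level value $\hat q_0$, the solution is

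$$
\hat q=\hat q_0\,\frac{I_1(2\xi)}{\xi},\qquad \xi=\sqrt{\bar\alpha}\,\ln\frac L\lambda .\tag{1.1}
$$

Ref. [3] left open how the single logarithms are organized, how the coupling runs, and whether the same $\hat q$ describes correlators other than the dipole.

There has been progress on each question. Iancu and Triantafyllopoulos [5] inserted a running coupling in the DLA equation. Caucal and Mehtar-Tani made the boundary self-consistent [6], and then included single logarithms from the BFKL or DGLAP kernel [7]. Ref. [7], the closest earlier work, models multiple scattering by a step function and extracts the terms that survive as $L\to\infty$. Arnold and collaborators showed at large $N_c$ that the one-loop single logarithm is common to broadening and to splitting rates [8], and used the DLA solution to infer its resummed dependence on the dipole size [9]. Multi-parton potentials were discussed at double-logarithmic order in Ref. [10], and thermal effects on the phase space in Ref. [11]. To our knowledge, the complete correction to Eq. (1.1) at generic $\xi$ is not known, even at the first subleading order.

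In this paper we compute the first two such corrections. With $\ell$ a large logarithm, they sum the terms $\bar\alpha^k\ell^{2k-1}$ (next-to-leading logarithms, NLL) and $\bar\alpha^k\ell^{2k-2}$ (NNLL).

In Sect. 2 we relate Wilson line correlators to the gluon distribution of the medium. The relation between $\hat q$ and this distribution is old [1,12]. We use it in the light-cone time representation [13], where the DGLAP equation implements the ordering of lifetimes exactly. In Sect. 3 we derive the saturation boundary from the multiple scattering of a gluon, in place of a step function. The calculation uses imaginary gluon energies, in the spirit of Ref. [14], and goes one order beyond the harmonic approximation, as was done for splitting rates in Ref. [15]. In Sect. 4 we solve the resulting problem, with an identity of the kind used for Fisher–KPP fronts in Ref. [16]. The main result is given by Eqs. (4.8)–(4.10).

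The all-order statements rest on the power counting of Sect. 2.2. This is the usual level of argument for a QCD resummation, and is not a diagram-by-diagram proof. We do not compute the microscopic input of a particular medium, nor the one-loop constant specific to each observable. That constant multiplies the DLA series, so it formally contributes at NNLL, but it drops out of the logarithmic derivative of $\hat q$.

## 2 The linear evolution in light-cone time

We follow the conventions of Ref. [3]. The probe is a right mover, $t\equiv x^+$ is its time, and $\omega\equiv p^+$ is the energy of a fluctuation. The medium is static and homogeneous, and $Q_s$ lies well above its intrinsic scales. We write

$$
n=\frac{N_f}{N_c},\qquad f=\frac{C_F}{N_c},\qquad \frac{d\bar\alpha}{d\ln\mu^2}=-b\,\bar\alpha^2,\qquad b=\frac{11}{12}-\frac n6 .
$$

The logarithmic variables are $Y=\ln(t/\lambda)$ and $\rho=\ln(\mu^2/\mu_0^2)$. With $\epsilon^2=\bar\alpha_0\equiv\bar\alpha(\mu_0)$, the counting is

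$$
Y\sim\rho\sim1/\epsilon,\qquad \partial_Y\sim\partial_\rho\sim\epsilon .
$$

NLL and NNLL terms are then of relative order $\epsilon$ and $\epsilon^2$.

### 2.1 The field correlator

Consider two field strengths on a light ray, joined by an adjoint Wilson line and renormalized in the $\overline{\rm MS}$ scheme:

$$
K(t,\mu)=\frac{g^2N_c}{N_c^2-1}\big\langle F_a^{i-}(t)\,U_{ab}(t,0)\,F_b^{i-}(0)\big\rangle_\mu,\qquad q(t,\mu)=\int_{-t}^{t}dt'\,K(t',\mu).\tag{2.1}
$$

At tree level, $q(\infty)$ is the jet quenching parameter of a gluon.

The Fourier transform of $K$ is proportional to $\alpha_s$ times the gluon distribution $xG$ of the medium. Hence $q=\alpha_s(\mu)G(t,\mu)$, where, up to a constant,

$$
G(t,\mu)=\int_0^\infty\frac{dk^-}{k^-}\,\sin(k^-t)\;[xG](k^-,\mu).
$$

We define $\Sigma(t,\mu)$ in the same way from the singlet quark distribution. This transform is a Mellin convolution, so it commutes with the DGLAP kernel $P(z)$:

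$$
\partial_\rho\begin{pmatrix}\Sigma\\ G\end{pmatrix}(t)=\int_0^1dz\,P(z)\begin{pmatrix}\Sigma\\ G\end{pmatrix}(zt).\tag{2.2}
$$

Eq. (2.2) expresses the renormalization of an operator. It therefore holds in any state, saturated or not. It is also causal, since only times shorter than $t$ appear on the right.

On functions $e^{NY}$, with $N\sim\epsilon$, the kernel acts through its moments. We need them through order $\epsilon^3$ in the growing eigenvalue. The relevant terms are [17]

$$
\begin{aligned}
P_{gg}&=\bar\alpha\Big[\frac1N-\frac{11}{12}-\frac n6+\Big(\frac{67}{36}-\frac{\pi^2}6\Big)N\Big]+\bar\alpha^2\,\frac{n(6f-23)}{36N},\\
P_{qg}&=\bar\alpha\,n\Big[\frac13-\frac{13}{36}N\Big]+\bar\alpha^2\frac{5n}{9N},\qquad P_{gq}=\bar\alpha f\Big[\frac1N-\frac34\Big],\qquad P_{qq}=O(\epsilon^3).
\end{aligned}\tag{2.3}
$$

Higher loops do not contribute, because the leading small-$x$ series for $P_{gg}$ continues with $2\zeta(3)(\bar\alpha/N)^4$ [18]. Iterating $P_+=P_{gg}+P_{gq}P_{qg}/(P_+-P_{qq})$ gives

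$$
P_+=\frac{\bar\alpha+\kappa\bar\alpha^2}{N}+\bar\alpha B+\bar\alpha B'N+O(\epsilon^4),\tag{2.4}
$$

$$
B=-\frac{11}{12}-\frac{N_f}{6N_c^3},\qquad B'=\frac{67}{36}-\frac{\pi^2}6-\frac{nf}3\Big(\frac{11}6+B\Big),\qquad \kappa=\frac{n(26f-23)}{36}.
$$

Since $q=\alpha_sG$, the function $q$ evolves with $P_+-b\bar\alpha$. At leading order this gives the DLA equation, $\partial_\rho\partial_Yq=\bar\alpha q$. The second eigenvalue is $O(\bar\alpha)$ and generates no double logarithms. Its only effect is computed in Appendix B.

### 2.2 From the correlator to the Wilson lines

Take any colour singlet system of fast partons, with charges $T_i^a$ and positions $\mathbf x_i$ whose separations are of order $r$. Its scattering becomes strong after a time $t_s\sim1/(\hat qr^2)$. We consider processes of this duration, with parton energies of order $t_s/r^2$. For momentum broadening, this means $r\sim1/Q_s(L)$ and an energy of order $\hat qL^2$, as in Ref. [3]. The same scaling holds during the formation of a medium-induced gluon.

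We classify the connected contributions to the medium-averaged evolution operator by their duration $\tau$.

**(i) $\tau\ll t_s$.** The partons barely move during $\tau$, so these contributions form a potential that is local in time. The soft momentum scale is $Q_s^2(\tau)\sim\hat q\tau\ll1/r^2$, so the operator product expansion applies. Higher twists, which contain the non-Gaussian correlations, are suppressed by $r^2Q_s^2(\tau)\sim\tau/t_s$. So are the corrections to locality. Anomalous dimensions of order $\epsilon$ cannot compensate this power. Only twist two is left.

**(ii) $\tau\sim t_s$.** A correlation this long must be carried by a radiated parton, which costs a factor $\bar\alpha$. Multiple scattering bounds its transverse momentum from below, $k^2\gtrsim\hat qt_s$. The integral converges in the ultraviolet at $k^2\sim1/r^2$. These two scales are comparable, and they fix $\omega\sim k^2t_s$. No large logarithm is available. Shorter fluctuations nested inside this one belong to class (i) and supply the value of $\hat q$. Class (ii) is therefore a relative correction $\bar\alpha C$, where $C$ depends only on ratios of order one, such as $\hat qLr^2$.

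**(iii) $\tau\gg t_s$.** The energy is bounded, so $k^2r^2\lesssim t_s/\tau$. Colour neutrality suppresses these contributions by this power.

All the large logarithms thus belong to the twist-two part of class (i), whose coefficient follows from high-energy factorization. Up to $O(\bar\alpha)$, two gluons of momentum $\mathbf k$ couple to the system through $|\sum_iT_i^ae^{i\mathbf k\cdot\mathbf x_i}|^2$. Their unintegrated distribution is $R(\gamma)\,\partial G/\partial k^2$, where $\gamma=\partial_\rho$ and $R=1+\frac83\zeta(3)\gamma^3+\dots$ in the $\overline{\rm MS}$ scheme [18]. We can set $R=1$.

Using $\sum_iT_i^a=0$, the system evolves as $e^{-\int dt\,\mathcal V}$, with

$$
\mathcal V=-\frac1{4N_c}\sum_{i<j}T_i\!\cdot\!T_j\;x_{ij}^2\,\hat q(t,x_{ij}),\qquad \hat q(t,r)=\frac4{r^2}\int\frac{dk^2}{k^2}\,[1-J_0(kr)]\,\frac{\partial q(t,k)}{\partial k^2}.\tag{2.5}
$$

Here $t$ is any time of order $t_s$. A change of $t$ is compensated by a change of $C$.

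For $q\propto k^{2\gamma}$, the integral equals $q(t,2/r)\,\Gamma(1+\gamma)/[(1-\gamma)\Gamma(2-\gamma)]$. Expanding in $\gamma$,

$$
\hat q(t,r)=\big[1+\partial_\rho^2+O(\epsilon^3)\big]\,q(t,\mu_r),\qquad \mu_r^2=\frac{4e^{2-2\gamma_E}}{r^2}.\tag{2.6}
$$

The operator $\partial_\rho^2$ commutes with the kernel (2.4) up to $O(\epsilon^4)$. Hence $\hat q$ obeys the same evolution as $q$. From now on $\mu=\mu_r$, so that $\rho=\ln(r_0^2/r^2)$.

Eq. (2.5) uses neither a large-$N_c$ limit nor a Gaussian ansatz, and it applies to quadrupoles and higher correlators. The time ordering of the Wilson lines enters only through the signature phase $\frac\pi2\partial_Y\ln\hat q$, which is $O(\bar\alpha)$ for $t\sim t_s$. The logarithmically enhanced phase of Ref. [8] refers to the part of the phase space above an energy cutoff, whereas here the whole phase space is included.

## 3 The saturation line

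Eq. (2.2) propagates the distribution to larger $\mu$ at given $t$. It does not tell how the distribution extends to longer times. This information comes from multiple scattering. We shall find that $\partial_Y\hat q$ changes sign at a time $t_s(r)$, and we take this zero as the definition of the saturation line. The jet quenching parameter is

$$
\hat q(r)\equiv\hat q\big(t_s(r),r\big).\tag{3.1}
$$

### 3.1 One gluon in the evolved medium

For $t\gg\lambda$ and near saturation, $K(t)$ is a contribution of class (ii). At lowest order, one gluon propagates between the two field strengths in Eq. (2.1), and all the shorter fluctuations form its background. Terms in which one of the field strengths belongs to the background are suppressed by $\tau/t$.

Let $a^\mu$ be the quantum field, in the gauge $a^+=0$. Its propagator is given in Appendix B of Ref. [3]. At unequal times it obeys

$$
\partial^+a^-=\partial^ja^j,\qquad 2\partial^+D^-a^i=\nabla_\perp^2a^i .
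$$

The quantum part of the field strength is therefore

$$
\partial^ia^--D^-a^i=\frac1{\partial^+}\,O^{ij}a^j,\qquad O^{ij}=\partial^i\partial^j-\tfrac12\delta^{ij}\nabla_\perp^2 .
$$

The gluon and the Wilson line in Eq. (2.1) form an adjoint dipole. By Eq. (2.5), its potential is $V(z)=z^2\hat q(t,z)/4$ for any $N_c$. The two-point function of $a^i$ comes with the measure $d\omega/(4\pi\omega)$, so

$$
K(t)=\pi\bar\alpha\int_0^\infty\frac{d\omega}{\omega^3}\;O_2^{ij}O_1^{ij}\,\big\langle\mathbf z_2\big|\,e^{-t\,[\,i\mathbf p^2/2\omega+V\,]}\,\big|\mathbf z_1\big\rangle\Big|_{\mathbf z_1=\mathbf z_2=0}.\tag{3.2}
$$

The vacuum term is scaleless and will be subtracted.

The integrand is analytic for ${\rm Im}\,\omega>0$. We set $\omega=iw$, which turns the propagator into a heat kernel. The arc at infinity vanishes for the terms with two or more scatterings, the only ones for which we use this rotation.

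The traceless operator $O^{ij}$ selects angular momentum two. On functions $(z^1+iz^2)^2\chi(z)$, the planar Laplacian acts as $\chi''+5\chi'/z$, which is the radial Laplacian in six dimensions. The matrix element in Eq. (3.2) is thus its free value,

$$
\int\frac{d^2p}{(2\pi)^2}\,\frac{p^4}2\,e^{-tp^2/2w}=\frac2\pi\Big(\frac wt\Big)^3,
$$

times a six-dimensional Feynman–Kac average. Since $\partial_Yq=2tK$, we obtain

$$
\partial_Yq=\frac{4\bar\alpha}{t^2}\int_0^\infty dw\;\mathbb E\big[1-e^{-\Phi}\big],\qquad \Phi=t\int_0^1ds\;V\Big(\sqrt{t/w}\;|\boldsymbol\beta(s)|\Big).\tag{3.3}
$$

Here $\boldsymbol\beta$ is a standard Brownian bridge in six dimensions, with variance $s(1-s)$ per component.

### 3.2 The boundary condition

Eq. (3.3) shows that $\partial_Y\ln\hat q=O(\bar\alpha)$ near saturation. The time dependence of the background is therefore as small as the two-loop correction to Eq. (3.3). Both displace the zero by $\delta Y=O(\epsilon^2)$. This changes the solution by $O(\epsilon^3)$ and is beyond NNLL.

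The transverse slope $\gamma=\partial_\rho\ln\hat q$ is of order $\epsilon$ and must be kept to first order. Curvature terms are again $O(\epsilon^2)$. We may therefore use the power law

$$
V(z)=\frac{z^2}4\,\hat q\,\Big(\frac{r^2}{z^2}\Big)^{\gamma},\qquad 0<\gamma<\tfrac12 ,
$$

where $\hat q=\hat q(t,r)$. With $X=\hat q\,t\,r^2/4$, we then have

$$
\Phi=X\Big(\frac{t}{wr^2}\Big)^{1-\gamma}\mathcal I_\gamma,\qquad \mathcal I_\gamma=\int_0^1ds\,|\boldsymbol\beta(s)|^{2-2\gamma}.
$$

We split $1-e^{-\Phi}$ into $\Phi$ and $1-e^{-\Phi}-\Phi$.

The first piece is the single scattering term, which contains the ultraviolet divergence. Its integrand depends on $w$ and $t$ only through $(dw/w)$ and $t/w$. After renormalization it is thus independent of $t$ and proportional to $\mu^{2\gamma}$. The equation $\partial_\rho\partial_Yq=\bar\alpha q$ fixes it to be $\bar\alpha q/\gamma$. This is the collinear limit of the BFKL eigenvalue, $\chi(\gamma)=1/\gamma+O(\gamma^2)$.

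The second piece converges and is independent of $\mu$, so the conversion (2.6) does not affect it. With $\delta=\gamma/(1-\gamma)$, it follows from

$$
\int_0^\infty dw\,\big(1-e^{-Aw^{\gamma-1}}-Aw^{\gamma-1}\big)=\Gamma(-\delta)\,A^{1+\delta}.
$$

Adding the two pieces gives

$$
\partial_Y\ln\hat q=\frac{\bar\alpha}\gamma\Big[1-(1-\gamma)\,X^\delta\,e^{m(\gamma,\delta)}\Big],\qquad e^{m(\gamma,\delta)}\equiv\Gamma(1-\delta)\,\mathbb E\big[\mathcal I_\gamma^{1+\delta}\big].\tag{3.4}
$$

Since $\mathbb E\,\mathcal I_0=1$, the pole at $\gamma=0$ cancels. Multiple scattering has removed the collinear divergence.

The expansion of $m$ to second order is computed in Appendix A. It places the zero of Eq. (3.4) at

$$
\boxed{\;\partial_Y\hat q=0\qquad\text{for}\qquad \ln\frac{\hat q\,t\,r^2}4=c_1-c_2\,\gamma+O(\epsilon^2)\;}\tag{3.5}
$$

with

$$
\begin{aligned}
c_1&=2\ln2-\gamma_E-\tfrac16\simeq0.642,\\
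c_2&=\frac{\pi^2}4-\frac5{72}+\ln2-2\ln^22+\frac{\gamma_E}3-\gamma_E^2-2\gamma_1+4\zeta'(-1)+d\simeq1.473+d .
\end{aligned}\tag{3.6}
$$

Here $\gamma_1\simeq-0.0728$ is the first Stieltjes constant. The term $d$ accounts for the quarks, once Eq. (3.5) is imposed on the growing eigencomponent. Appendix B gives

$$
d=\frac{nf}3\Big[\frac{13}{12}+B+\ln(16f)+2\gamma_E+24\zeta'(-1)\Big].\tag{3.7}
$$

It vanishes in the pure gauge theory and equals $-0.105$ for $N_f=N_c=3$.

As a check, integrate Eq. (3.3) over $t$ at fixed $w$. With $\nu=2/(2-\gamma)$, and using Eq. (A.3) for the limit,

$$
w\frac{d\ln\hat q}{dw}=\frac{\bar\alpha}\gamma+\frac{\bar\alpha}2\,\Gamma(1-\nu)\Big(\frac{\hat qwr^4}4\Big)^{\nu-1}\mathbb E\big[\mathcal I_\gamma^\nu\big]\;\xrightarrow{\;\gamma\to0\;}\;\bar\alpha\Big[\ln\frac4{r^2\sqrt{\hat qw/2}}-\gamma_E\Big].
$$

This reproduces the one-loop double and single logarithms of Ref. [2], in the form given in Eq. (3.3) of the first paper in Ref. [8].

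## 4 The resummed jet quenching parameter

### 4.1 Reduction to a wave equation

By Eq. (2.4), $\hat q$ is a superposition of the modes

$$
\exp\Big[NY+\frac{(1+\kappa\bar\alpha_0)\,v}N+(B-b)v+B'Nv\Big],\qquad v=\int_0^\rho d\rho'\,\bar\alpha=\frac1b\ln\frac{\bar\alpha_0}{\bar\alpha}.
$$

The term in $B$ is an overall factor and the term in $B'$ is a shift of $Y$. We therefore define

$$
\xi=(1+\kappa\bar\alpha_0)\frac v\epsilon,\qquad \eta=\epsilon\,(Y+B'v),\qquad \hat q=\hat q_0\,e^{(B-b)v}\,h(\eta,\xi).\tag{4.1}
$$

Through NNLL, the evolution becomes

$$
\partial_\eta\partial_\xi h=h,\qquad \partial_\eta h=0\quad\text{at}\quad\eta=\eta_s(\xi).\tag{4.2}
$$

We place the origin on the saturation line, and denote by $h_s(\xi)$ the value of $h$ along this line. Since $\partial_Y\hat q$ vanishes there, $\gamma=\epsilon h_s'/h_s$ to leading order. Eq. (3.5) reads

$$
Y_s=\rho-\ln(\hat q/\hat q_0)-c_2\,[\gamma(\rho)-\gamma(0)].
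$$

Inverting $\rho=(e^{bv}-1)/(b\bar\alpha_0)$ gives $\epsilon\rho=\xi+\frac b2\epsilon\xi^2+\epsilon^2(\frac{b^2}6\xi^3-\kappa\xi)$. Hence $\eta_s=\xi-\Delta$, with

$$
\Delta=\epsilon\Big(\ln h_s-\frac b2\xi^2\Big)+\epsilon^2\Big\{(\kappa+B-b-B')\,\xi-\frac{b^2}6\xi^3+c_2\Big[\frac{h_s'}{h_s}\Big]_0^\xi\Big\}.\tag{4.3}
$$

The medium enters through $h_{\rm in}(\xi)=h(0,\xi)$. Because Eq. (2.2) is causal, this function follows from the linear evolution of the correlator at $t\lesssim\lambda$.

The case behind Eq. (1.1) is an input correlator of finite range. We characterize its growing eigencomponent by

$$
\int dt\,K_+(t,\mu_0)\,|t|^{-N}=\hat q_0\,\lambda^{-N}\Big(1+\frac{\lambda_2}2N^2+\dots\Big),\qquad \hat q_0\lambda r_0^2=4e^{c_1}.\tag{4.4}
$$

Thus $\ln\lambda$ and $\lambda_2$ are the mean and the variance of $\ln|t|$. The second relation fixes the starting scale. Radiation at $t\sim\lambda$ changes $\hat q_0$ by a relative $O(\bar\alpha)$, which we include in its definition.

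The inverse Mellin transform at $\eta\to0^+$ is the residue of $N^{-1}(1+\frac12\lambda_2N^2)\,e^{\epsilon\xi/N}$. This gives

$$
h_{\rm in}=1+\tfrac14\lambda_2\,\epsilon^2\xi^2 .\tag{4.5}
$$

### 4.2 The solution at NLL and NNLL

The function $\psi=e^{-p\xi-\eta/p}$ also solves the wave equation. Consequently the one-form $\psi\,\partial_\eta h\,d\eta+h\,\partial_\xi\psi\,d\xi$ is closed. For large $p$, its integrals along $\eta=0$ and along the saturation line are equal. Using $\partial_\eta h=0$ on the latter,

$$
\int_0^\infty d\xi\;h_s(\xi)\,e^{\Delta(\xi)/p}\,e^{-(p+1/p)\xi}=\int_0^\infty d\xi\;h_{\rm in}(\xi)\,e^{-p\xi}.\tag{4.6}
$$

We regard this as a Laplace transform in the variable $p+1/p$. In this variable, $p^{-k}$ is the transform of

$$
\phi_k(\xi)=\frac{k\,I_k(2\xi)}\xi .
$$

Expanding $e^{\Delta/p}$ and inverting, we obtain

$$
h_s=\sum_{k\ge0}h_{\rm in}^{(k)}(0)\,\phi_{k+1}-\sum_{k\ge1}\frac1{k!}\,\phi_k*\big(\Delta^kh_s\big),\tag{4.7}
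$$

where $(u_1*u_2)(\xi)=\int_0^\xi dx\,u_1(\xi-x)u_2(x)$.

Eqs. (4.3) and (4.7) form a closed equation in one variable, valid for any slowly varying input. A Coulomb logarithm, for instance, adds a term linear in $\xi$ to $h_{\rm in}$, hence a source proportional to $\phi_2$.

We now use the input (4.5) and iterate in $\epsilon$. Write $\phi\equiv\phi_1$ and $\Delta_1=\ln\phi-\frac b2\xi^2$. We need three identities:

$$
\phi*\phi'=\phi_3,\qquad \phi*(\xi\phi)=I_2(2\xi),\qquad \phi*(\xi^2\phi)=\xi I_0(2\xi)-\tfrac12\sinh2\xi .
$$

With $z=1/p$, the two sides of each have the transforms $z^3$, $z^3/(1-z^2)$ and $2z^4/(1-z^2)^3$, respectively. The result is

$$
\boxed{\;\hat q(r)=\hat q_0\Big[\frac{\bar\alpha(\mu_r)}{\bar\alpha_0}\Big]^{1-B/b}\Big\{\frac{I_1(2\xi)}\xi+\sqrt{\bar\alpha_0}\;h_1(\xi)+\bar\alpha_0\,h_2(\xi)+O\big(\bar\alpha_0^{3/2}\big)\Big\}\;}\tag{4.8}
$$

with $\xi$ defined in Eq. (4.1). The NLL function is

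$$
h_1=\frac b2\Big[\xi I_0(2\xi)-\frac12\sinh2\xi\Big]-\int_0^\xi dx\;\phi(\xi-x)\,\phi(x)\ln\phi(x),\tag{4.9}
$$

and the NNLL function is

$$
\begin{aligned}
h_2={}&\Big(\frac{\lambda_2}2-c_2\Big)\phi_3-(\kappa+B-b-B')\,I_2(2\xi)+\frac{b^2}6\,\phi*(\xi^3\phi)\\
&-\phi*\big[(1+\Delta_1)h_1\big]-\frac12\,\phi_2*\big(\Delta_1^2\,\phi\big).
\end{aligned}\tag{4.10}
$$

For a dipole in the representation $R$, Eq. (2.5) then gives

$$
\ln\mathcal S_R(r)=-\frac{C_R}{4N_c}\,Lr^2\,\hat q(r)\,\big[1+\bar\alpha C\big],\qquad r\sim1/Q_s(L).\tag{4.11}
$$

The first term in Eq. (4.8) is the DLA result (1.1). At NLL there are three effects. The prefactor comes from hard collinear splittings and from the coupling of the probe. The first term of Eq. (4.9) comes from the running of the coupling along the cascade. The second is the feedback of the growth of $\hat q$ on the saturation line. The constant $c_1$ ties the origin of $\rho$ to the field correlator, and $c_2$ appears at NNLL only in the combination $\lambda_2/2-c_2$.

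With $\bar B=B-b$, the expansion to two loops is

$$
\begin{aligned}
\frac{\hat q}{\hat q_0}=1&+\bar\alpha_0\Big(\frac{\rho^2}2+\bar B\rho\Big)+\bar\alpha_0^2\Big\{\frac{\rho^4}{12}+\frac{3\bar B-2b-1}6\,\rho^3\\
&+\frac12\Big[\bar B^2-(1+b)\bar B+B'+\kappa+\frac{\lambda_2}2-c_2\Big]\rho^2+O(\rho)\Big\}+\dots
\end{aligned}\tag{4.12}
$$

For $N_f=0$, the one-loop coefficient is $\frac12\rho^2-\frac{11}6\rho$, and the two-loop coefficient starts as $\frac1{12}\rho^4-\frac{25}{18}\rho^3$. With $\lambda$ defined by Eq. (4.4), the one-loop double logarithm dominates only for $\rho>11/3$. This exceeds the values $2$ to $3$ quoted for heavy ion collisions [5].

### 4.3 Very large media

Eq. (4.8) is an expansion at fixed $\xi$. For $\xi\gg1$ one should return to the wave equation and to the condition (3.5), which only require $\gamma\sim\sqrt{\bar\alpha}$ to be small.

On a straight boundary, the saddle point over the modes $e^{p\xi+\eta/p}$ gives the growth rate $d\ln h_s/d\xi=2\sqrt{d\eta_s/d\xi}$. In the original variables,

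$$
\gamma=(B-b)\bar\alpha+2\sqrt{\bar\alpha\,(1+\kappa\bar\alpha)(1-\gamma+B'\bar\alpha)}.\tag{4.13}
$$

At fixed coupling ($b=0$), this yields

$$
\frac{d\ln Q_s^2}{d\ln L}=\frac1{1-\gamma}=1+2\sqrt{\bar\alpha}+(2+B)\bar\alpha+(1+3B+B'+\kappa)\,\bar\alpha^{3/2}+\dots
$$

The first three terms agree with Ref. [7]. So does the fourth in $\mathcal N=4$ super Yang–Mills theory, where $B=\kappa=0$ and $B'=-\pi^2/6$.

With a running coupling, the boundary is curved in the $(\eta,\xi)$ plane. For the line $Y=\rho$, it is known [5,6] that

$$
\ln h_s=4\sqrt{Y/b}+3z_{\rm Ai}(4Y/b)^{1/6}+\tfrac14\ln Y+O(1),
$$

where $z_{\rm Ai}\simeq-2.338$ is the first zero of the Airy function.

Eq. (4.13) adds the term $(B-b-2)\bar\alpha$ to the slope $\gamma$. Its interference with the curvature is $O(\bar\alpha^{4/3})$ and integrates to a constant. Using $\bar\alpha\simeq1/(bY)$, with $Y=\ln(L/\lambda)$, we find

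$$
\ln Q_s^2=Y+4\sqrt{\frac Yb}+3z_{\rm Ai}\Big(\frac{4Y}b\Big)^{1/6}+\Big(\frac{B-2}b-\frac34\Big)\ln Y+O(1).\tag{4.14}
$$

At large $N_c$ one has $B=-b$, and the coefficient of $\ln Y$ is $-\frac74-\frac2b$. Eq. (3) of the first paper in Ref. [7] has $-\frac34-\frac2b$. That value is recovered if $\hat q$ is evolved like $G$. The operator in Eq. (2.1) is $\alpha_s(\mu)G$, and the additional factor $\alpha_s\propto1/Y$ accounts for the difference.

## 5 Conclusions and perspectives

We have extended the resummation of the jet quenching parameter by two logarithmic orders, for generic $\bar\alpha\ln^2(L/\lambda)$. To this accuracy, the functional evolution of Ref. [3] need not be solved. The field correlator obeys a linear equation, and the non-linear dynamics reduces to the condition (3.5), which contains two calculable constants. The solution (4.8) applies at finite $N_c$ to any colour singlet system of fast partons, through the potential (2.5).

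Two further ingredients are needed for absolute NNLL predictions. One is the input correlator of a real medium, which for a plasma must include the thermal effects of Refs. [11,14]. The other is the constant $C$ for each observable. Both involve only microscopic scales or fixed-order calculations. The next order in the resummation requires the two-loop correction to Eq. (3.3). That is where the non-locality of the background in time and its non-Gaussian correlations first affect the evolution.

## A The moments of the Brownian bridge

We treat $\gamma$ and $\delta$ as independent and write $m=\sum m_{jk}\gamma^j\delta^k$, with $m_{00}=0$. The function $m$ can be computed exactly on three curves through the origin. This determines it to second order.

**(i) The line $\delta=0$.** In six dimensions, $\mathbb E|\boldsymbol\beta(s)|^{2-2\gamma}=\frac12\Gamma(4-\gamma)[2s(1-s)]^{1-\gamma}$. Integrating over $s$,

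$$
e^m=2^{-\gamma}\,\frac{\Gamma(4-\gamma)\Gamma^2(2-\gamma)}{\Gamma(4-2\gamma)},\qquad m_{10}=\gamma_E-\ln2-\frac16,\qquad m_{20}=\frac{25}{24}-\frac{\pi^2}{12}.\tag{A.1}
$$

**(ii) The line $\gamma=0$.** The harmonic oscillator gives $\mathbb E\,e^{-x^2\mathcal I_0/2}=(x/\sinh x)^3$. We take its Mellin transform, using $\sinh^{-3}x=\sum_{k\,{\rm odd}}(k^2-1)e^{-kx}$, and continue analytically. With $\zeta_o(s)=(1-2^{-s})\zeta(s)$,

$$
\begin{aligned}
e^m&=2^\delta(1+\delta)\,\Gamma(1-2\delta)\;4\delta\big[\zeta_o(-1-2\delta)-\zeta_o(1-2\delta)\big]\\
&=2^\delta(1+\delta)\,\Gamma(1-2\delta)\,\big(1+p_1\delta+p_2\delta^2+\dots\big).
\end{aligned}\tag{A.2}
$$

The expansion $\zeta(1+x)=1/x+\gamma_E-\gamma_1x+\dots$ and the value $\zeta(-1)=-\frac1{12}$ give

$$
p_1=\tfrac13-2\gamma_E-2\ln2,\qquad p_2=4\gamma_E\ln2-2\ln^22+\tfrac43\ln2-4\gamma_1+8\zeta'(-1).
$$

Therefore

$$
m_{01}=\tfrac43-\ln2,\qquad m_{02}=\tfrac{\pi^2}3-\tfrac12+p_2-\tfrac12p_1^2 .
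$$

**(iii) The curve $1+\delta=\nu\equiv2/(2-\gamma)$.** The zero-energy Green function of $-\frac12\nabla^2+z^{2-2\gamma}$ in six dimensions, with its source at the origin, is

$$
\frac{(x/2)^\nu K_\nu(x)}{\pi^3\,\Gamma(\nu)\,z^4},\qquad x=\frac{\nu\,z^{2/\nu}}{\sqrt2}.
$$

For $1<\nu<2$, its singular terms at $z\to0$ come from zero and one scattering. Its constant term is $\Gamma(-\nu)(\nu^2/8)^\nu/[2\pi^3\Gamma(\nu)]$. This must equal the time integral of the remaining part of the heat kernel,

$$
\int_0^\infty\frac{dt}{(2\pi t)^3}\,\mathbb E\big[e^{-t^{2/\nu}\mathcal I_\gamma}-1+t^{2/\nu}\mathcal I_\gamma\big]=\frac{\nu\,\Gamma(-\nu)}{16\pi^3}\,\mathbb E\big[\mathcal I_\gamma^\nu\big].
$$

It follows that

$$
\mathbb E\big[\mathcal I_\gamma^\nu\big]=\frac{8\,(\nu^2/8)^\nu}{\Gamma(1+\nu)},\qquad m=(1+2\gamma_E-3\ln2)\,\delta+\tfrac32\delta^2+\dots\tag{A.3}
$$

On this curve, $\gamma=2\delta-2\delta^2+\dots$. The first-order term must equal $2m_{10}+m_{01}$, and it does. The second-order term fixes

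$$
m_{11}=\tfrac34+m_{10}-2m_{20}-\tfrac12m_{02}.
$$

Finally, Eq. (3.4) vanishes at $\ln X=[\ln(1+\delta)-m]/\delta$, where now $\gamma=\delta-\delta^2+\dots$. For the gluon contribution this gives

$$
c_1=1-m_{10}-m_{01},\qquad c_2-d=\tfrac12-m_{10}+m_{20}+m_{11}+m_{02}=\tfrac54-m_{20}+\tfrac12m_{02}.
$$

Inserting the coefficients yields Eq. (3.6).

## B The quark distribution on the saturation line

The function $\Sigma(t)$ is proportional to the quark light-ray correlator at separation $t$. Near saturation it is given by the analogue of Eq. (3.3) for a quark and a fundamental Wilson line. The potential is $fV$. The vertex $\partial^i$ replaces $O^{ij}$ and selects angular momentum one, so the bridge is four-dimensional.

The single scattering term follows from $P_{qg}=\frac{n\bar\alpha}3(1+\frac53\gamma+\dots)$ [18]. The normalization of the remainder is fixed by the cancellation of the pole at $\gamma=0$. Thus

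$$
\frac\Sigma G=\frac{n\bar\alpha}{3\gamma}\Big[1+\frac53\gamma-(1-\gamma)(fX)^\delta e^{\tilde m}\Big],\qquad e^{\tilde m}=\frac32\,\Gamma(1-\delta)\,\mathbb E_4\big[\mathcal I_\gamma^{1+\delta}\big].
$$

Steps (i) and (ii) of Appendix A, repeated in four dimensions, give

$$
e^{\tilde m(\gamma,0)}=3\cdot2^{-\gamma}\,\frac{\Gamma(3-\gamma)\Gamma^2(2-\gamma)}{\Gamma(4-2\gamma)},\qquad e^{\tilde m(0,\delta)}=-12\cdot8^\delta(1+\delta)\,\Gamma(1-2\delta)\,\zeta(-1-2\delta).
$$

Hence $\tilde m_{10}+\tilde m_{01}=\frac76+2\ln2+3\gamma_E+24\zeta'(-1)$. At $\ln X=c_1$ and $\gamma\to0$,

$$
\frac\Sigma G=\frac{n\bar\alpha}3\Big[\frac53-\ln(16f)-2\gamma_E-24\zeta'(-1)\Big].\tag{B.1}
$$

The growing eigencomponent has its own quark content. By Eq. (2.3),

$$
\Sigma_+=\frac{P_{qg}}{P_+}\,G_+=\frac n3\Big[\partial_Y-\Big(\frac{13}{12}+B\Big)\partial_Y^2+\frac53\bar\alpha\Big]G_+ .
$$

On the saturation line, $\partial_YG_+=O(\epsilon^3)\,G$ and $\partial_Y^2G_+\simeq-\bar\alpha G$. Therefore

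$$
\frac{\Sigma_+}G=\frac{n\bar\alpha}3\Big[\frac{13}{12}+B+\frac53\Big].\tag{B.2}
$$

The difference $\Sigma_-=\Sigma-\Sigma_+$ belongs to the second eigenvector, for which $G_-=-f\Sigma_-$. Eqs. (B.1) and (B.2) give $G_-=\bar\alpha\,d\,G$ on the line, with $d$ as in Eq. (3.7).

This component is independent of $\rho$ to the present accuracy, so its $Y$ derivative is taken along the line: $\partial_YG_-=\bar\alpha\,d\,\gamma\,G$. Near its zero, Eq. (3.4) reads $\partial_YG=-\bar\alpha G\,[\ln X-c_1+(c_2-d)\gamma]$. Subtracting $\partial_YG_-$ yields Eq. (3.5) for $G_+$. The term $G_-$ itself only changes the constant $C$.
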